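\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PM}{\mathcal{P}_{\mathrm{MM}}}
\newcommand{\PA}{\mathcal{P}_{\mathrm{an}}}
\newcommand{\one}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}

\title{How well can real time PCR count?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A real time PCR curve rises out of the background only after many cycles, and the number $z$ of molecules that started it has to be inferred from this late part. For a branching model with Michaelis--Menten kinetics and exact readings, Chigansky, Jagers and Klebaner found that $z$ shows in the limit if the initial efficiency $v$ is one, and is veiled by early randomness otherwise. What is the best accuracy that any method can reach, when readings are noisy and the kinetics is unknown?

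We determine it up to constant factors, uniformly in $z$ and in $v$ up to and including $v=1$. If $K$ molecules give a full scale reading and the noise level is $\sigma$, the minimax error in $\log z$ is of order $\sqrt{(1-v)/z}+r\log(K/z)$. Here $r=\sigma$ for Michaelis--Menten kinetics with unknown constants, $r=\sigma\exp\sqrt{2\log(1+v)\log(1/\sigma)}$ for analytic kinetics, and $r=\sigma^{\beta/(\beta+1)}$ for kinetics of smoothness $\beta$. An explicit estimator attains this order. It also has the optimal constant when the first term dominates and $z(1-v)$ is large. As consequences we obtain a necessary and sufficient condition for exact counting, and show that one reference reaction removes the factor $\log(K/z)$, which no analysis of a single curve can avoid.
\end{abstract}

\section{Introduction}

A cycle of the polymerase chain reaction copies each molecule with a probability that falls as the product accumulates. We write this probability as $p(Z/K)$, where $Z$ is the current number of molecules and $K$ is the large number that gives a full scale reading on the instrument. Michaelis--Menten kinetics \cite{SM}, \cite{JK} corresponds to
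\[
p(x)=\frac{v}{1+ax},
\]
with initial efficiency $v=p(0)$ and Michaelis--Menten constant $K/a$. Quantitative PCR aims at the starting number $z$, although the early cycles cannot be seen.

Chigansky, Jagers and Klebaner \cite{CJK} proved that the visible part of this process converges, as $K\to\infty$, to a deterministic orbit with a random starting point. That point depends on $z$ through the limit $W(z)$ of a Galton--Watson martingale. Since $W(z)=z$ only for $v=1$, they concluded that $z$ can be recovered in this case and otherwise lies behind a ``veil of uncertainty''. They left the statistical problem with unknown parameters to further study. Their limit theorem has since been extended to general populations \cite{CJK2} and to several types \cite{CKMS}, and given a rate in \cite{BCK}.

Estimation of $z$ has mostly been studied for constant efficiency, cf.\ \cite{PJ}, \cite{Piau} and, with measurement errors, \cite{Lalam}, \cite{VHH}. For estimation of the efficiency under parametric saturation see \cite{LJJ}, and for replicated experiments in random environments \cite{JV}. In the laboratory literature many methods of curve analysis compete, and it is disputed whether the efficiency should be taken from the curve itself or from standards, cf.\ the empirical and simulation studies \cite{RS}, \cite{Ruijter}, \cite{TS}. We know of no earlier lower bound that applies to all estimators of $z$ in a saturating reaction.

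Here we prove matching upper and lower bounds, for a noisy curve and for four levels of knowledge about $p$. The optimal error has two parts. One is the veil of \cite{CJK}, which we show that no estimator can lift. The other comes from extrapolating the efficiency to zero concentration and compounding the error over the invisible cycles. It is present also when $v=1$, and it is often the larger part. Thus $v=1$ is neither necessary nor sufficient for exact counting. The right condition is given in Corollary \ref{exact}.

The estimator extrapolates the observed efficiencies of single cycles as a function of the reading. This is done linearly in \cite{RS}, and here to high order, in the manner of Richardson extrapolation. For analytic extrapolation from perturbed data at equally spaced points see \cite{DT}. The lower bound uses Le Cam's method of two mixtures \cite{Tsy}. Its main difficulty is that the points where the curve samples $p$ are random and themselves generated by $p$, so a least favourable perturbation cannot be fixed in advance. We handle this by a volume preserving change of the kinetics that leaves the visible orbit in place.

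\section{Mathematical setup}

Let $U_{n,j}$ be independent and uniform on $[0,1]$. The number of molecules $Z_n$ and its density $X_n=Z_n/K$ evolve by
\begin{equation}\label{Z}
Z_{n+1}=Z_n+\sum_{j=1}^{Z_n}\one{U_{n,j}\le p(X_n)},\qquad Z_0=z\ge1 .
\end{equation}
The instrument reports $F=(F_n)_{n\ge0}$, where
\begin{equation}\label{F}
F_n=(X_n\wedge1)+\sigma\eps_n
\end{equation}
and the $\eps_n$ are standard normal, independent of each other and of the $U_{n,j}$. The numbers $K$ and $\sigma$ are known.

Fix $p_*\in(0,1)$ and $\Lambda\ge1$. Call $p:[0,1]\to[p_*,1]$ \emph{admissible} if it is nonincreasing and $\Lambda$-Lipschitz, and
\[
f(x)=x+xp(x)
\]
is nondecreasing. Values of $p$ beyond $1$ do not affect the data, and we set $p(x)=p(1)$ there. Write $v=p(0)$, $q=1-v$ and $b=1+v$.

All limits are taken as $K\to\infty$. We allow $z$, $\sigma$ and $p$ to depend on $K$ in any way, subject to
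\begin{equation}\label{regime}
\sigma\to0,\qquad \frac{\sigma\sqrt K}{\log K}\to\infty,\qquad \frac{z}{\sigma K}\to0 .
\end{equation}
Our statements are therefore uniform in these parameters. The second condition says that instrument noise exceeds the molecular fluctuations at full scale, and the third that the initial amount is invisible.

As in \cite{CJK}, let $Y_n$ be the Galton--Watson process obtained from \eqref{Z} with $v$ in place of $p(X_n)$, and put
\[
W=W(z)=\lim_{n\to\infty}b^{-n}Y_n,\qquad H(u)=\lim_{n\to\infty}f_n(u/b^n),
\]
where $f_n$ is the $n$-th iterate of $f$. The variable $W(z)$ is a sum of $z$ independent copies of $W(1)$. It has mean $z$ and variance $s^2=zq/b$. The first result replaces the whole noisy record by a regression with one random parameter. Its proof adapts the approximation method of \cite{BCK}.

\begin{theorem}\label{red}
Let $p$ be admissible, assume \eqref{regime}, and put
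\begin{equation}\label{Fstar}
x_n=H(Wb^n/K),\qquad F_n^*=(x_n\wedge1)+\sigma\eps_n .
\end{equation}
Then the total variation distance between the laws of $(W,F)$ and $(W,F^*)$ tends to zero.
\end{theorem}

The experimenter knows that $p$ lies in a class $\cP$ of admissible functions. We consider four classes.
\begin{itemize}
\item $\cP_0=\{p\}$: the kinetics is known.
\item $\PM$: the admissible functions $v/(1+ax)$, with $v$ and $a\ge0$ unknown.
\item $\PA$: the admissible $p$ that extend holomorphically to the complex $d$-neighbourhood of $[0,1]$, with supremum norm $\|p\|\le\Lambda$ there. The number $d\in(0,1]$ is fixed. For the other classes put $d=1$.
\item $\cP_\beta$, $\beta\ge1$: the admissible $p$ with H\"older norm $\|p\|\le\Lambda$. This norm is the sum of the suprema of $|p^{(k)}|$, $0\le k<\beta$, and of the H\"older constant of exponent $\beta+1-\lceil\beta\rceil$ of the last of these derivatives.
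\end{itemize}
With $L=\log(K/z)$, define $h$, $r=\sigma/h$ and $R$ by
\[
\begin{array}{c|c|c}
\text{class}&h&R\\ \hline
\cP_0&1&\sigma\\
\PM&1&rL=\sigma L\\
\PA&\exp\big(-\sqrt{2\log b\,\log(1/\sigma)}\big)&rL=\sigma\exp\big(\sqrt{2\log b\,\log(1/\sigma)}\big)L\\
\cP_\beta&\sigma^{1/(\beta+1)}&rL=\sigma^{\beta/(\beta+1)}L
\end{array}
\]
and let
\[
\Delta=\sqrt{\frac{1-v}{z}}+R .
\]
The level $h$ is the order of the smallest readings worth using. For large $K$ we have $r\le\sqrt\sigma\le h$ and $L\ge\log(1/\sigma)$.

The estimator is built in four steps, using the threshold $\rho=p_*d/(32\Lambda)$.
\begin{enumerate}
\item Let $T$ be the first minimiser of $n\mapsto\sum_{j=0}^n(F_j-\rho)$.
\item Put $\tau=T$ for $\cP_0$ and $\tau=T-1$ for $\PM$. For $\PA$ let $\tau$ be the largest $n\le T$ with $\prod_{j=n}^T(F_j/d)\le\sigma$. For $\cP_\beta$ let it be the largest $n\le T$ with $F_n\le h$.
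\item For $\cP_0$ put $\hat p=p$. Otherwise let $\hat p$ interpolate the points
\[
\big(F_n,\ F_{n+1}/F_n-1\big),\qquad \tau\le n\le T,
\]
using the reciprocal of an affine function for $\PM$, and a polynomial of degree at most $T-\tau$ for $\PA$ and $\cP_\beta$.
\item Run the fitted reaction backwards. Put $y_\tau=F_\tau$, let $y_n$ be the smallest positive root of $y(1+\hat p(y))=y_{n+1}$, and set $\hat z=Ky_0$.
\end{enumerate}
If a step cannot be carried out, put $\hat z=1$.

For the lower bound $p$ must have some room to move within its class. Call it \emph{interior} if the following holds with a fixed $c_0>0$. In $\PM$ we require $p(1)\ge p_*+c_0$. In $\PA$ and $\cP_\beta$ we require $p+g\in\cP$ for all $g$, real on $[0,1]$, with $g(0)\le0$ and $\|g\|\le c_0$. Nothing is required in $\cP_0$. Every Michaelis--Menten curve with $a>0$, including those with $v=1$, is interior once $p_*$ and $d$ are small and $\Lambda$ is large. The main result reads as follows.

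\begin{theorem}\label{main}
Let $\cP$ be any of the four classes, let $p\in\cP$, and assume \eqref{regime}.

\textup{(a)} We have $\log(\hat z/W)=O_\P(R)$ and $\log(\hat z/z)=O_\P(\Delta)$.

\textup{(b)} If $p$ is interior and $\liminf z\Delta>0$, there are $c,C>0$ such that for all large $K$
\[
\inf_{\tilde z}\ \sup_{z',p'}\ \P_{z',p'}\big(|\log(\tilde z/z')|\ge c\Delta\big)\ge c .
\]
The infimum is over all positive estimators based on $F$. The supremum is over the integers $z\le z'\le ze^{C\Delta}$ and the $p'\in\cP$ with $|p'(0)-v|\le Cr$.
\end{theorem}

\begin{remark}\label{nbhd}
The two parts match on the whole neighbourhood in (b). Indeed, $\Delta\le1+rL$ gives $z'/(\sigma K)\le e^C\sigma^{-Cr}(z/(\sigma K))^{1-Cr}\to0$, so \eqref{regime} holds there. Also $\sqrt{r/z}\le r+1/z=O(\Delta)$, and $h$ changes by a factor $1+o(1)$, so the rate at $(z',p')$ is $O(\Delta)$.
\end{remark}

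The condition $\liminf z\Delta>0$ cannot be dropped, because $z$ is an integer.

\begin{corollary}\label{exact}
For interior $p$, the copy number can be determined exactly if and only if
\[
z(1-v)\to0\qquad\text{and}\qquad zR\to0 .
\]
That is, under these conditions the integer nearest to $\hat z$ equals $z$ with probability tending to one. If they fail, then along a subsequence every estimator errs with probability at least $c>0$ somewhere in the neighbourhood of Theorem \ref{main}(b).
\end{corollary}

\begin{corollary}\label{eff}
Suppose that $z(1-v)\to\infty$ and $R=o(\sqrt{(1-v)/z})$, and recall that $s^2=z(1-v)/(1+v)$. Then $(\hat z-z)/s$ converges in distribution to a standard normal variable $\mathcal N$. This cannot be improved even if $p$ is known: for all estimators $\tilde z$ and every bounded, continuous, nondecreasing $\ell\ge0$,
\[
\lim_{M\to\infty}\ \liminf_{K\to\infty}\ \sup_{|z'-z|\le Ms}\E_{z',p}\,\ell\big(|\tilde z-z'|/s\big)\ge\E\,\ell(|\mathcal N|).
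\]
\end{corollary}

\section{The limits $H$ and $W$}

From now on $c$ and $C$ are positive constants that depend only on $p_*,\Lambda,d,\beta$, unless stated otherwise. The sign $\asymp$ means equality up to such factors. We put $\lambda=1+p_*/2$.

\subsection{Existence and regularity of $H$}

The argument here is close to those in \cite{CJK}, \cite{BCK}. For admissible $p$, the difference quotients of $f$ on $[0,x]$ lie between $(b-2\Lambda x)_+$ and $b$. In particular $f(x)\le bx$. So $f_n(u/b^n)$ decreases in $n$, and its limit $H$ is nondecreasing, with $H(0)=0$ and
\[
H(bu)=f(H(u)).
\]
Since $f_j(u'/b^n)\le u'b^{j-n}$, the difference quotients of $u\mapsto f_n(u/b^n)$ on $[0,u']$ lie between $\prod_{j<n}(1-2\Lambda u'b^{j-n})_+$ and $1$. Hence
\begin{equation}\label{H}
(1-2\Lambda u'/p_*)(u'-u)\le H(u')-H(u)\le u'-u,\qquad 0\le u\le u' .
\end{equation}
It follows that $G=H^{-1}$ is defined on $[0,4\rho]$ and has difference quotients in $[1,2]$. Thus, on that interval,
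\begin{equation}\label{G}
x\le G(x)\le2x,\qquad \frac12\le\frac{xG'(x)}{G(x)}\le2\quad\text{a.e.}
\end{equation}
Finally $H(2u)\ge f(H(u))\ge\lambda H(u)$, so there is a constant $u_0$ with $H(u_0)\ge2$.

\subsection{Running an orbit backwards}

The next lemma serves in both halves of the main theorem. It says that an error in the kinetics is compounded only through its value at zero.

\begin{lemma}\label{back}
Let $p$ be admissible, $0<\xi\le4\rho$ and $0<\eta\le p_*/2$. Let $\tilde p=p+g$ on $[0,\xi]$, where $|g(x)|\le\eta$ and $|g(x)-g(0)|\le\eta x/\xi$. Suppose that $x_n>0$ and $y_n\in(0,\xi]$ satisfy
\[
x_{n+1}=x_n(1+p(x_n)),\qquad y_{n+1}=y_n(1+\tilde p(y_n)),\qquad n_0\le n<N,
\]
with $y_N=\xi$ and $|\log(y_N/x_N)|\le\eta$. Then
\[
\Big|\log\frac{y_n}{x_n}+(N-n)\log\frac{1+\tilde p(0)}{b}\Big|\le C\eta,\qquad n_0\le n\le N .
\]
\end{lemma}

\begin{proof}
Both sequences are bounded by $2\xi\lambda^{n-N}$. Put $\gamma_n=\log(y_n/x_n)$ and
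\[
E(y)=\log(1+\tilde p(y))-\log(1+p(y)).
\]
Then $|E(y)|\le\eta$ and $|E(y)-E(0)|\le C\eta y/\xi$. Moreover
\begin{equation}\label{gam}
\gamma_{n+1}-\gamma_n=E(y_n)+e_n,\qquad |e_n|\le\Lambda|y_n-x_n|\le\tfrac12\lambda^{n-N}|\gamma_n| .
\end{equation}
So $|\gamma_n|\le(|\gamma_{n+1}|+\eta)/(1-\frac12\lambda^{n-N})$, and iteration gives $|\gamma_n|\le C\eta(1+N-n)$. Consequently $\sum|e_n|\le C\eta$ and $\sum|E(y_n)-E(0)|\le C\eta$. Now sum \eqref{gam} from $n$ to $N-1$.
\end{proof}

\subsection{The distribution of $W$}

The Fourier argument in part (b) below is classical, cf.\ \cite{DS}. What matters here is uniformity as $v\to1$.

\begin{lemma}\label{W}
The following hold uniformly in $v\in[p_*,1]$.

\textup{(a)} $\E\log^2(W(z)/z)\le Cq/z$.

\textup{(b)} As $qz\to\infty$, the variable $(W(z)-z)/s$ has a density that converges uniformly to the standard normal one.

\textup{(c)} There is a constant $C_0$ with this property. Let $0<\bar q\le q\le2\bar q$, let $k\ge0$ be the least integer with $\bar qz2^k\ge C_0$, and put $\omega=\sqrt{\bar q/(z2^k)}$. Then the law of $\log W(z)$ dominates $c/\omega$ times Lebesgue measure on the interval with centre $\log z+k\log(2/b)$ and half-width $\omega$.
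\end{lemma}

\begin{proof}
(a) Write $Y_{n+1}/(bY_n)=1+\alpha_n\in[\frac12,2]$, so that $|\log(W/z)|\le2\sum_n|\alpha_n|$. We have $\E\alpha_n^2\le q\,\E Y_n^{-1}$. By convexity, $Y_n/Y_{n+1}$ is at most the average of the reciprocal offspring numbers, and these have mean $1-v/2$. Hence $\E Y_n^{-1}\le(1-v/2)^n/z$, and Minkowski's inequality gives the claim.

(b) Take first $z=1$. A binomial$(y,v)$ variable has fourth central moment at most $4qy^2$, and $\E Y_n^2\le2b^{2n}$. Summing the $L^4$ norms of the increments of $b^{-n}Y_n$ gives $\E(W-1)^4\le Cq$. By Cauchy--Schwarz, $\E|W-1|^3\le Cq$. So $\varphi(u)=\E e^{iuW(1)}$ satisfies
\[
e^{-iu}\varphi(u)=1-\frac{qu^2}{2b}+O(q|u|^3).
\]
Thus the characteristic function of $(W(z)-z)/s$ tends pointwise to $e^{-u^2/2}$. Also $|\varphi(u)|\le1-qu^2/8$ on a fixed interval $|u|\le u_1$.

The equation $\varphi(bu)=\varphi(u)(q+v\varphi(u))$ shows that $|\varphi(u)|\le1-cq$ implies $|\varphi(bu)|\le(1-cvq)|\varphi(u)|$. Starting from $u_1/b\le|u|\le u_1$, we get $|\varphi(u)|\le e^{-cq(j+1)}$ for $b^ju_1\le|u|\le b^{j+1}u_1$ and $j\ge0$. Therefore
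\[
s\int_{|u|>u_1}|\varphi(u)|^z\,du\le C\sqrt{qz}\sum_{j\ge0}2^je^{-cqz(j+1)}\to0 .
\]
Fourier inversion and dominated convergence complete the proof.

(c) Either $k=0$ or $qz2^k\le4C_0$. So with probability $v^{z(2^k-1)}\ge c$ no replication fails in the first $k$ cycles. Given this, $W(z)$ is distributed as $b^{-k}W(y)$ with $y=z2^k$. If $C_0$ is large, (b) bounds the density of $W(y)$ from below by $c/\sqrt{qy}$ within four standard deviations of $y$. This range contains $[ye^{-\omega},ye^{\omega}]$. It remains to take logarithms.
\end{proof}

\section{Proofs}

We use repeatedly that for two sequences $\mu,\mu'$, the laws of $\mu+\sigma\eps$ and $\mu'+\sigma\eps$ are at total variation distance
\begin{equation}\label{gauss}
2\Phi\big(\|\mu-\mu'\|_2/(2\sigma)\big)-1,
\end{equation}
where $\Phi$ is the normal distribution function. Recall also that $\|\cdot\|_2\le\|\cdot\|_1$.

\subsection{Proof of Theorem \ref{red}}

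Put $\bar Y_n=Y_n/K$ and $\mu_n=zb^n/K$. Then $X_n\le\bar Y_n$ and $\E\bar Y_n^2\le2\mu_n^2$. From
\[
\E(\bar Y_{n+1}-X_{n+1})\le b\,\E(\bar Y_n-X_n)+\Lambda\E X_n^2
\]
we obtain $\E(\bar Y_n-X_n)\le C\mu_n^2$.

Let $e_n=X_{n+1}-f(X_n)$ and $e'_n=\bar Y_{n+1}-b\bar Y_n$. Given the past, $K(e_n'-e_n)$ is a centred sum of independent indicators, whose means add up to $Z_n(v-p(X_n))+v(Y_n-Z_n)$. Hence
\[
\E(e_n'-e_n)^2\le C\mu_n^2/K,\qquad \E (e_n')^2\le\mu_n/K .
\]
Both $\bar Y_{n+1}$ and $b\bar Y_n$ are at most $2\bar Y_n$, so \eqref{H} gives
\[
\big|H(\bar Y_{n+1})-f(H(\bar Y_n))-e_n'\big|\le C\bar Y_n|e_n'| .
\]
Fix $M>1$ and let $n_M$ be the first $n$ with $\mu_n\ge M$. Since $f$ is $b$-Lipschitz, $D_n=\E|X_n-H(\bar Y_n)|$ satisfies
\[
D_0\le C\mu_0^2,\qquad D_{n+1}\le bD_n+C_M\mu_n/\sqrt K,\quad n<n_M .
\]
Thus $D_n\le C_M\mu_n(z/K+n/\sqrt K)$. Moreover $\E(\bar Y_n-Wb^n/K)^2\le\mu_n/K$, and $H$ is $1$-Lipschitz. Summing geometric series, we find
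\[
\sum_{n\le n_M}\E|X_n-x_n|\le C_M\Big(\frac zK+\frac{\log K}{\sqrt K}\Big)=o(\sigma).
\]
On the event $W/z\ge u_0/M$ we have $x_{n_M}\ge2$, and so $X_{n_M}\ge1$ outside an event of vanishing probability. Both sequences are nondecreasing, so their truncations agree from then on. By Lemma \ref{W}(a), $\P(W/z<u_0/M)\to0$ uniformly as $M\to\infty$. We conclude that
\[
\sum_{n\ge0}|(X_n\wedge1)-(x_n\wedge1)|=o_\P(\sigma).
\]
Now condition on the $U_{n,j}$ and apply \eqref{gauss}. \qed

\medskip
By this theorem and Remark \ref{nbhd}, we may replace $F$ by $F^*$ in all remaining proofs. We do so and drop the star. The sequence $(x_n)$ in \eqref{Fstar}, which is an orbit of $f$, will be called the \emph{signal}.

\subsection{Proof of Theorem \ref{main}(a)}

Inequalities between random quantities in this subsection hold with probability tending to one.

\emph{The cycles used.} Let $n_\rho$ be the first $n$ with $x_n\ge\rho$, and let $n_h=n_\rho-\lceil m_0\rceil$, where $m_0=\log_b(1/h)$. These are functions of $W$ and so independent of the noise. Since $x_0\le W/K=o_\P(\sigma)$, we have $x_{n_\rho}<2\rho$. By \eqref{G},
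\begin{equation}\label{size}
x_n\asymp Wb^n/K\asymp b^{n-n_\rho}\asymp hb^{n-n_h},\qquad 0\le n\le n_\rho+1 .
\end{equation}
In particular $n_h\to\infty$ in probability.

We have $x_j\le\rho/\lambda$ for $j\le n_\rho-2$, and $x_j\wedge1\ge\lambda\rho$ for $j>n_\rho$. By the strong law of large numbers, the averages of $\sigma\eps_j$ over all intervals that end at $n_\rho-2$ or start at $n_\rho+1$ are uniformly $o_\P(1)$. Hence
\[
n_\rho-2\le T\le n_\rho .
\]
Next, $\sup_n|\eps_n|/(1+|n-n_h|)=O_\P(1)$. With \eqref{size} this gives, for each fixed $J$,
\begin{equation}\label{rel}
\max_{n_h-J\le n\le n_\rho+1}|F_n/x_n-1|=O_\P(r).
\end{equation}

We claim that $|\tau-n_h|\le J$ for a large enough constant $J$. For $\cP_0$ and $\PM$ this is clear, and for $\cP_\beta$ it follows from \eqref{size} and \eqref{rel}. For $\PA$ the same relations give
\[
\log\prod_{i=n}^T(F_i/d)=-\tfrac12j^2\log b+O(j+1),\qquad j=n_\rho-n,\quad n_h-J\le n\le T,
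\]
with a constant independent of $J$, whereas
\begin{equation}\label{m0}
\log\sigma=-\tfrac12m_0^2\log b .
\end{equation}
So the product first drops to $\sigma$ at $j=m_0+O(1)$, as claimed.

It follows that the nodes $\kappa_j=F_{\tau+j}$, $0\le j\le m:=T-\tau$, satisfy
\[
\kappa_0\asymp h,\qquad\lambda\le\kappa_{j+1}/\kappa_j\le3,\qquad\kappa_m\le3\rho .
\]
By \eqref{rel} and the Lipschitz property of $p$, the interpolated values differ from $p(\kappa_j)$ by $O_\P(r)$, uniformly in $j$.

\emph{Extrapolation.} For a function $g$ on $[0,\kappa_0]$, let $|g|_*$ be its supremum norm plus $\kappa_0$ times its Lipschitz constant. We show that
\begin{equation}\label{phat}
|\hat p-p|_*=O_\P(r).
\end{equation}
Let $Q_j$ be the Lagrange basis polynomials for the nodes. On $[0,\kappa_0]$ we have $|x-\kappa_i|\le\kappa_i$, and $\sum_i\kappa_0/\kappa_i\le C$. Therefore
\begin{equation}\label{lagr}
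|Q_j|_*\le C\prod_{i\ne j}\frac{\kappa_i}{|\kappa_i-\kappa_j|}
\le C\prod_{i<j}\frac{\lambda^{i-j}}{1-\lambda^{i-j}}\prod_{i>j}\frac1{1-\lambda^{j-i}}
\le C\lambda^{-j^2/2},
\end{equation}
however many nodes there are. So the errors in the interpolated values contribute $O_\P(r)$. For $\PM$, where $1/p$ is affine, this gives $|1/\hat p-1/p|_*=O_\P(r)$ and hence \eqref{phat}. For the two larger classes it remains to bound $|Ip-p|_*$, where $Ip=\sum_jp(\kappa_j)Q_j$.

In $\cP_\beta$, subtract from $p$ its Taylor polynomial at zero of degree $\lceil\beta\rceil-1$. This polynomial is reproduced by $I$, since $m\to\infty$. The remainder $g$ satisfies $|g(x)|\le Cx^\beta$ and $|g|_*\le C\kappa_0^\beta$. By \eqref{lagr},
\[
|Ip-p|_*\le C\kappa_0^\beta\sum_{j\ge0}3^{j\beta}\lambda^{-j^2/2}\le Ch^\beta=Cr .
\]
In $\PA$, use Newton's formula $p(x)-Ip(x)=p[\kappa_0,\dots,\kappa_m,x]\prod_j(x-\kappa_j)$. By Cauchy's estimates, the divided difference and its derivative in $x$ are at most $\Lambda d^{-m-2}$ in modulus. By the choice of $\tau$,
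\[
|Ip-p|_*\le C\prod_{j=0}^m(\kappa_j/d)\le C\sigma\le Cr .
\]
This proves \eqref{phat}.

\emph{The backward run.} By \eqref{phat}, $\hat p\ge p_*/2$ on $[0,\kappa_0]$, so the roots $y_n$ exist and lie in $(0,\kappa_0]$. Apply Lemma \ref{back} with $N=\tau$, $\xi=\kappa_0$ and $\eta=O_\P(r)$. By \eqref{H}, $\log(Kx_0/W)=o_\P(\sigma)$. Hence
\begin{equation}\label{expansion}
\log(Ky_0/W)=-\tau\zeta+O_\P(r),\qquad \zeta:=\log\frac{1+\hat p(0)}{b}=O_\P(r).
\end{equation}
For $\cP_0$ we have $\zeta=0$. In general, \eqref{size} and Lemma \ref{W}(a) give
\begin{equation}\label{tau}
\tau\log b=\log(Kh/z)+O_\P(1),
\end{equation}
so that $\tau=O_\P(L)$. Thus $\log(\hat z/W)=O_\P(R)$, and Lemma \ref{W}(a) yields the second assertion. \qed

\subsection{Proof of Theorem \ref{main}(b)}

Constants may now depend also on $c_0$ and on a lower bound for $z\Delta$, and $K$ is large. The \emph{overlap} of two laws is one minus their total variation distance. We shall find an integer $z'$ with $\log(z'/z)\asymp\Delta$ and a prior on $\{p'\in\cP:|p'(0)-v|\le Cr\}$, such that the resulting laws of $F$ under $z$ and $z'$ overlap by at least $c$.

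This suffices. The events that $\log\tilde z$ lies at distance less than $\frac12\log(z'/z)$ from $\log z$, and from $\log z'$, are disjoint. So the two averaged error probabilities add up to at least the overlap. By \eqref{gauss}, it is in turn enough to couple the two signals so that, with probability at least $c$, their truncations at $1$ are within $C\sigma$ in $\ell^1$.

\medskip
\emph{The case $R\le\sqrt{q/z}$.} Here $qz\ge c$. We keep $p$ fixed and show that the laws of $W(z)$ and $W(z')$ overlap. If $qz$ exceeds a large constant $C_1$, take $z'=z+\lceil s\rceil$. By Lemma \ref{W}(b), both densities are at least $c/s$ on $[z,z+s]$. If $qz\le C_1$, take $z'=z+1$. The event $Y_1=2z$ has probability
\[
v^z\ge c\quad\text{under }z,\qquad \binom{z+1}{2}q^2v^{z-1}\ge c\quad\text{under }z',
\]
and given this event the laws of $W$ coincide. In both cases $\log(z'/z)\asymp\sqrt{q/z}\asymp\Delta$.

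\medskip
\emph{The case $R>\sqrt{q/z}$.} Here $zR\ge c$. Take $z'=\lceil ze^R\rceil$, so that $R\le\log(z'/z)\le CR$.

For $\cP_0$ we have $R=\sigma$. By Lemma \ref{W}(a), independent copies satisfy $|\log(W(z')/W(z))|\le C\sigma$ with probability at least $1/2$. Since $H\wedge1$ is $1$-Lipschitz and constant beyond $u_0$, the truncated signals are then within $C\sigma$ in $\ell^1$.

For the other three classes $R=rL$, and we proceed in four steps.

\medskip
\emph{Step 1: the prior.} Let $A\ge1$ be a constant, to be fixed in Step 4, and let $A'$ be a large integer, chosen after $A$. Constants may depend on both, unless we say otherwise. Put $\delta=Ar$, and on $[0,1]$ let
\[
p_{t,\theta}(x)=p(x)-t\chi(x)+\sum_{i=1}^m\theta_ix^i .
\]
Under the prior, $t$ and $\theta$ are independent and uniform on $[\delta,2\delta]$ and $[-\alpha,\alpha]^m$. The ingredients, together with a level $h_1\asymp h$, are as follows.
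\begin{itemize}
\item For $\PM$, take $m=0$, $\chi=p/v$ and $h_1=\rho$.
\item For $\cP_\beta$, take $m=0$, $h_1=A'h$ and $\chi(x)=\chi_0(x/h_1)$. Here $\chi_0$ is a fixed smooth function with $\chi_0(0)=1$ that vanishes on $[1,\infty)$. The norm $\|t\chi\|$ is at most a fixed multiple of $A/(A')^\beta$, and hence at most $c_0$.
\item For $\PA$, take $\chi=1$, $m=\lfloor m_0\rfloor-A'$ with $m_0=\log_b(1/h)$, and
\[
h_1=C_2b^{-m},\qquad\alpha=(24C_2)^{-m},\qquad C_2=\exp\Big(1+\frac{\Lambda\lambda}{\lambda-1}\Big).
\]
Then $|\sum_i\theta_ix^i|\le2^{-m}$ for all complex $|x|\le6C_2$.
\end{itemize}
Since $p$ is interior, $p_{t,\theta}\in\cP$ in each case. Also $p_{t,\theta}(0)=v-t$.

\medskip
\emph{Step 2: changing the efficiency without moving the orbit.} Fix $\xi\in[h_1,2h_1]$ and put $t_0=3\delta/2$. Consider first $\PA$. Define
\begin{equation}\label{xi}
\xi_0=\xi,\qquad\xi_{j+1}=\xi_j\Big(1+p(\xi_j)-t+\sum_{i=1}^m\theta_i\xi_j^i\Big),\quad 0\le j<m .
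\end{equation}
This is the orbit of $\xi$ under $p_{t,\theta}$, up to and including its first point at or above $1$. By induction, $\xi_j\le2h_1(b+2^{-m})^j\le6C_2$ and $\xi_{j+1}\ge\lambda\xi_j$. Further,
\[
\log\frac{\xi_{j+1}}{b\,\xi_j}\ge-(\Lambda\xi_j+2\delta+2^{-m}).
\]
The right hand sides, summed over the $j<m$ with $\xi_j\le1$, give at least $-\log C_2$. Hence
\begin{equation}\label{xilow}
\xi_j\ge b^{j-m},\qquad0\le j\le m .
\end{equation}
In particular, the instrument is saturated by step $m$.

Let $B(x)=\prod_{j<m}(1-x/\xi_j)$. By \eqref{xilow} its coefficients are bounded by $2^mb^{m(m+1)/2}$. By \eqref{m0}, $\delta=Ab^{m_0-m_0^2/2}$. Therefore
\[
\log\big(\delta\,2^mb^{m(m+1)/2}\,m/\alpha\big)\le-(A'\log b-C)\,m_0+O(1),
\]
where $C$ does not depend on $A$ or $A'$. For large $A'$, the coefficients of $\delta B$ are thus at most $\alpha/m$.

Let $\Theta$ be the cube $[-\alpha,\alpha]^m$ shrunk by the factor $1-1/m$. It has at least a quarter of the volume. For $\vartheta\in\Theta$, compute the points $\xi_j$ and the polynomial $B$ from $(t_0,\vartheta)$, and put
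\begin{equation}\label{pt}
p^t=p_{t_0,\vartheta}-(t-t_0)B,\qquad\delta\le t\le2\delta .
\end{equation}
Since $B(0)=1$, we have $p^t=p_{t,\theta}$ for some $\theta\in[-\alpha,\alpha]^m$. Since $B(\xi_j)=0$ for $j<m$, the pair $(t,\theta)$ generates in \eqref{xi} the same points as $(t_0,\vartheta)$.

\emph{For fixed $t$ and $\xi$, the map $\vartheta\mapsto\theta$ is injective and preserves Lebesgue measure.} To see this, let $\Psi_t(\theta)=(\xi_1,\dots,\xi_m)$ be given by \eqref{xi}. The map $\Psi_t$ is bi-Lipschitz, because $\theta$ is recovered from the distinct positive points $\xi_j$ by a Vandermonde system. Off the null set where some $\xi_j$ equals $1$, differentiation of \eqref{xi} gives
\[
\mathrm d\xi_{j+1}-a_j\,\mathrm d\xi_j=\sum_{i=1}^m\xi_j^{\,i+1}\,\mathrm d\theta_i,\qquad \mathrm d\xi_0=0,
\]
with some numbers $a_j$. The left side is unit triangular. So the Jacobian of $\Psi_t$ is $\det(\xi_j^{\,i+1})_{0\le j<m,\,1\le i\le m}$. This depends on the image point only, and not on $t$. Our map is $\Psi_t^{-1}\circ\Psi_{t_0}$, and the assertion follows.

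For $\PM$ and $\cP_\beta$ there is no $\theta$. We let $\Theta$ be a single point and use \eqref{pt} with $B=\chi$. In all three cases
\begin{equation}\label{B}
|B(x)|\le C,\qquad|B(x)-1|\le Cx/\xi,\qquad0\le x\le\xi .
\end{equation}

\medskip
\emph{Step 3: the curves look alike but start from different values.} Let $H^t$ and $G^t$ belong to $p^t$. For an integer $N\ge0$ put
\[
\Gamma_t=\Gamma_t(N,\xi,\vartheta)=\log\big(KG^t(\xi)\big)-N\log(b-t).
\]
This is the value of $\log W$ for which the signal under $p^t$ passes through $\xi$ at cycle $N$. That signal is $x_n^t=H^t(G^t(\xi)(b-t)^{n-N})$, and the formula extends it to all $n\in\mathbb Z$. Let
\[
S=\big\{(N,\xi,\vartheta):\ \xi\in[h_1,2h_1],\ \vartheta\in\Theta,\ |\Gamma_{t_0}-\log z|\le R\big\}.
\]
On $S$ we have $N\log(b-t_0)=L+\log h+o(L)$. Since $-L/2\le\log h\le0$, this gives $L/2\le N\le CL$.

By \eqref{B}, Lemma \ref{back} applies to $p^t$ and $p^{t'}$ with $\eta=C|t-t'|$. It yields
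\begin{equation}\label{two}
\Big|\log\frac{x_n^t}{x_n^{t'}}+(N-n)\log\frac{b-t}{b-t'}\Big|\le C|t-t'|,\qquad n\le N .
\end{equation}
Letting $n\to-\infty$, we get $|\log G^t(\xi)-\log G^{t'}(\xi)|\le C|t-t'|$. Since $L\to\infty$, it follows that on $S$
\begin{equation}\label{slope}
L/5\le\frac{\Gamma_t-\Gamma_{t'}}{t-t'}\le CL,\qquad t\ne t' .
\end{equation}

Inequality \eqref{two} also gives $|x_n^t-x_n^{t'}|\le C\delta h_1(1+N-n)\lambda^{n-N}$ for $n\le N$, and $\delta h_1\le C\sigma$. For $n>N$ the truncated signals coincide in $\cP_\beta$, because $\chi$ vanishes beyond $h_1$. They coincide in $\PA$ by Step 2. In $\PM$ they differ by at most $C\delta\le C\sigma$ during the boundedly many cycles before saturation. In every case
\begin{equation}\label{close}
\sum_{n\ge0}\big|(x_n^t\wedge1)-(x_n^{t'}\wedge1)\big|\le C\sigma,\qquad t,t'\in[\delta,2\delta].
\end{equation}

\medskip
\emph{Step 4: both copy numbers produce these curves.} Let the starting number be $\bar z\in\{z,z'\}$. Apply Lemma \ref{W}(c) with efficiency $v-t$ and $\bar q=q+\delta$. The numbers $k$ and $\omega$ do not depend on $t$. Given $t$ and $\theta$, the law of $\log W$ has density at least $c/\omega$ on the interval $I_t$ with half-width $\omega$ and centre
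\[
\log\bar z+k\log\frac2{b-t}.
\]
By its definition $k\le C(\bar qz)^{-1/2}$. Since $\delta z\ge zR/L\ge c/L$, we have $k\le C\sqrt L$. Also $\delta/z\le CAR^2/L=o(R^2)$, and so
\[
k\log\frac2{b-t}+\omega\le2k\bar q+\sqrt{\bar q/z}\le C\sqrt{\bar q/z}\le CR .
\]
The constants in these bounds do not depend on $A$ or $A'$. Hence all the $I_t$ lie within $C_3R$ of $\log z$, with $C_3$ independent of $A$ and $A'$.

Now fix $A=10(C_3+2)$. By \eqref{slope}, at every point of $S$, the value $\Gamma_\delta$ lies below all the intervals $I_t$ and $\Gamma_{2\delta}$ lies above them. The difference between $\Gamma_t$ and the centre of $I_t$ is $CL$-Lipschitz in $t$. Therefore
\begin{equation}\label{sweep}
\frac1\delta\int_\delta^{2\delta}\frac1\omega\one{\Gamma_t\in I_t}\,dt\ge\frac c{\delta L}\ge\frac cR\qquad\text{on }S .
\end{equation}

Draw $(t,\theta)$ from the prior, and then $W$. Choose $N$ uniformly among the cycles at which the signal lies in $[h_1,2h_1]$. There are at most $C$ of them. Put $\xi=x_N$, and let $\vartheta$ be the preimage of $\theta$ under the map of Step 2. If there is no such cycle or no preimage, leave the triple $(N,\xi,\vartheta)$ undefined. When it is defined, the signal equals $x^t$.

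Let $\nu$ be the product of counting measure in $N$, the measure $\mathrm d\xi/\xi$, and the uniform probability on $\Theta$. For fixed $(t,\theta,N)$, change variables from $\log W$ to $\log\xi$, using \eqref{G}. Then, for fixed $(t,\xi)$, change from $\theta$ to $\vartheta$, using Step 2. This shows that the law of $(t,N,\xi,\vartheta)$ dominates
\[
\frac c{\delta\omega}\one{\Gamma_t\in I_t}\,dt\otimes\nu .
\]
By \eqref{sweep}, the law of $(N,\xi,\vartheta)$ dominates $(c/R)\nu$ on $S$, under both $z$ and $z'$.

Finally, $\nu(S)\ge R$. Indeed, fix $\vartheta$. Under $p^{t_0}=p_{t_0,\vartheta}$, a signal with $|\log W-\log z|\le R$ starts below $h_1$ and at most doubles in a cycle, so it visits $[h_1,2h_1]$. Hence $\Gamma_{t_0}$ maps the section of $S$ onto an interval of length $2R$. By \eqref{G}, its derivative in $\log\xi$ is at most $2$.

The two experiments can therefore be coupled so that, with probability at least $c$, they give the same triple in $S$. On this event \eqref{close} applies to their signals, and the proof is complete. \qed

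\subsection{Proof of Corollaries \ref{exact} and \ref{eff}}

The conditions of Corollary \ref{exact} say exactly that $z\Delta\to0$. Then $\hat z-z=O_\P(z\Delta)=o_\P(1)$ by Theorem \ref{main}(a). If they fail, apply Theorem \ref{main}(b) along a subsequence on which $z\Delta$ stays away from zero.

In Corollary \ref{eff} we have $\hat z-W=O_\P(zR)=o_\P(s)$, so asymptotic normality follows from Lemma \ref{W}(b). For the lower bound, note that $s\to\infty$ and $s/z\to0$. Let $z'=z+\lfloor us\rfloor$ with $|u|\le M-1$. By Lemma \ref{W}(b) and Scheff\'e's lemma, $(W(z')-z)/s$ converges to $N(u,1)$ in total variation, uniformly in $u$. The data \eqref{Fstar} are a randomisation of $W(z')$ that does not involve $z'$. So the lower limit of the maximal risk is at least the minimax risk for a normal mean in $[-M+1,M-1]$. As $M\to\infty$, the latter tends to $\E\ell(|\mathcal N|)$, by Anderson's lemma and diffuse normal priors, cf.\ \cite[Chapter 8]{vdV}. \qed

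\section{The relation to laboratory practice}

For fixed $z$ and $v$, Theorem \ref{main}(a) gives $\hat z\to W(z)$ in probability as soon as $R\to0$. The quantity on which inference is based in \cite{CJK} is thus available from noisy readings, without knowledge of $v$ or of the form of the kinetics. Theorem \ref{red} shows that, in the limit, the curve holds no further information about $z$.

The early randomness is the dominant error only while $z$ is small compared with $(1-v)/R^2$. For more molecules, or for a nearly perfect reaction, the extrapolation dominates. If $v=1$ but the two Michaelis--Menten constants have to be fitted, exact counting is possible precisely when $z\sigma\log(K/z)\to0$. Weakening the Michaelis--Menten assumption to analyticity costs less than any power of $1/\sigma$, whereas finite smoothness costs a power.

By Theorem \ref{main}(b), no treatment of a single curve with unknown kinetics avoids the factor $\log(K/z)$. A second reaction does. Suppose that an independent reference well has the same $p$, $K$ and $\sigma$, and a known starting number $z_0=o(\sigma K)$. Mark its quantities by primes. Compute $T'$ as before, and let $\tau'$ be the largest $n\le T'$ with $F'_n\le F_\tau$. Run the reference backwards from $F'_{\tau'}$ to $y_0'$, using the function $\hat p$ fitted in the first well.

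\begin{corollary}\label{ref}
For each of the four classes, the estimator $\check z=z_0\,y_0/y_0'$, which does not use $K$, satisfies
\[
\log\frac{\check z}{z}=O_\P\Big(\sqrt{\frac{1-v}{z}}+\sqrt{\frac{1-v}{z_0}}+r\Big(1+\Big|\log\frac z{z_0}\Big|\Big)\Big).
\]
\end{corollary}

\begin{proof}
Since $F_\tau\asymp h$, relations \eqref{size} and \eqref{rel} for the reference well show that $|\tau'-n_h'|\le C$ with probability tending to one, and that $F'_{\tau'}/x'_{\tau'}=1+O_\P(r)$. By \eqref{phat}, Lemma \ref{back} applies with $\xi=F'_{\tau'}\le\kappa_0$. So \eqref{expansion} and \eqref{tau} hold for both wells, with the same $\zeta$. Subtraction gives
\[
\log(y_0/y_0')=\log(W/W')-(\tau-\tau')\zeta+O_\P(r),\qquad\tau-\tau'=O_\P\big(1+|\log(z/z_0)|\big).
\]
Now apply Lemma \ref{W}(a) to $W$ and $W'$.
\end{proof}

A standard of comparable size therefore replaces $r\log(K/z)$ by $r$. Within the model, this decides the question of single curves versus standards in favour of standards, provided that sample and standard share their kinetics.

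The results have limits. Outside the range of Corollary \ref{eff} the bounds are sharp in order only. The estimator must be told the class $\cP$, and noise levels of order $K^{-1/2}\log K$ or less are not covered. Baseline drift, pipetting error and differences in kinetics between wells are not part of the model.

\begin{thebibliography}{99}

\bibitem{BCK} N. Bauman, P. Chigansky, F. Klebaner. An approximation of populations on a habitat with large carrying capacity. arXiv:2303.03735 (2023).

\bibitem{CJK} P. Chigansky, P. Jagers, F. C. Klebaner. What can be observed in real time PCR and when does it show? \emph{J. Math. Biol.} 76 (2018), 679--695.

\bibitem{CJK2} P. Chigansky, P. Jagers, F. C. Klebaner. Populations with interaction and environmental dependence: from few, (almost) independent, members into deterministic evolution of high densities. arXiv:1806.03506 (2018).

\bibitem{CKMS} P. Chigansky, F. Klebaner, M. Mrksa, S. Sagitov. Multitype PCR branching processes. arXiv:2603.29549 (2026).

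\bibitem{DT} L. Demanet, A. Townsend. Stable extrapolation of analytic functions. arXiv:1605.09601 (2016).

\bibitem{DS} S. Dubuc, E. Seneta. The local limit theorem for the Galton--Watson process. \emph{Ann. Probab.} 4 (1976), 490--496.

\bibitem{JK} P. Jagers, F. Klebaner. Random variation and concentration effects in PCR. \emph{J. Theor. Biol.} 224 (2003), 299--304.

\bibitem{JV} X. Jiang, A. N. Vidyashankar. Ancestral inference and learning for branching processes in random environments. arXiv:2501.16526 (2025).

\bibitem{Lalam} N. Lalam. Statistical inference for quantitative polymerase chain reaction using a hidden Markov model: a Bayesian approach. \emph{Stat. Appl. Genet. Mol. Biol.} 6 (2007), Article 10.

\bibitem{LJJ} N. Lalam, C. Jacob, P. Jagers. Estimation of the PCR efficiency based on a size-dependent modelling of the amplification process. \emph{C. R. Math.} 341 (2005), 631--634.

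\bibitem{PJ} J. Peccoud, C. Jacob. Theoretical uncertainty of measurements using quantitative polymerase chain reaction. \emph{Biophys. J.} 71 (1996), 101--108.

\bibitem{Piau} D. Piau. Asymptotics of posteriors for binary branching processes. arXiv:0806.1173 (2008).

\bibitem{Ruijter} J. M. Ruijter et al. Evaluation of qPCR curve analysis methods for reliable biomarker discovery: bias, resolution, precision, and implications. \emph{Methods} 59 (2013), 32--46.

\bibitem{RS} R. G. Rutledge, D. Stewart. Critical evaluation of methods used to determine amplification efficiency refutes the exponential character of real-time PCR. \emph{BMC Mol. Biol.} 9 (2008), 96.

\bibitem{SM} S. Schnell, C. Mendoza. Enzymological considerations for a theoretical description of the quantitative competitive polymerase chain reaction (QC-PCR). \emph{J. Theor. Biol.} 184 (1997), 433--440.

\bibitem{TS} J. Tellinghuisen, A.-N. Spiess. Bias and imprecision in analysis of real-time quantitative polymerase chain reaction data. \emph{Anal. Chem.} 87 (2015).

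\bibitem{Tsy} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem{vdV} A. W. van der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press, 1998.

\bibitem{VHH} H. Vikalo, B. Hassibi, A. Hassibi. On joint maximum-likelihood estimation of PCR efficiency and initial amount of target. \emph{Proc. IEEE GENSIPS} (2006).

\end{thebibliography}

\end{document}
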